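\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{problem}{Open Problem}

\begin{document}

\title{A Short Derivation of the Weight Distributions of Ternary
Narrow-Sense BCH Codes with Length $\frac{3^m-1}{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Ding, Xiong and Ge found the dimensions, minimum distances and weight
distributions of the ternary narrow-sense BCH codes of length $(3^m-1)/2$
whose designed distances are the two largest coset leaders, and of their
even-like subcodes. This paper gives a short, self-contained proof of these
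results for all $m\ge3$. The BCH bound and a look at its case of equality
leave only four kinds of nonzero even-like codewords. Their numbers then
follow from one mean and two variances. The proof needs no linearized
polynomials, third power moments, association schemes or previously known
value distributions.
\end{abstract}

\begin{IEEEkeywords}
BCH bound, BCH codes, coset leaders, Mattson--Solomon polynomials,
quadratic forms, weight distribution.
\end{IEEEkeywords}

\section{Introduction}

Fix an integer $m\ge3$, and put $n=(3^m-1)/2$. Let $\alpha$ be a primitive
element of $\gf(3^m)$, so that $\beta=\alpha^2$ has order $n$. For a word
$u=(u_0,\ldots,u_{n-1})\in\gf(3)^n$ we write $w(u)$ for its Hamming weight
and $u(x)$ for the polynomial $\sum_j u_jx^j$. For $2\le\delta<n$, the ternary
\emph{narrow-sense BCH code} with \emph{designed distance} $\delta$ and its
\emph{even-like subcode} are
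\[
\C_\delta=\{u\in\gf(3)^n: u(\beta)=\cdots=u(\beta^{\delta-1})=0\},
\qquad
\tC_\delta=\{u\in\C_\delta: u(1)=0\}.
\]
We are concerned with the designed distances
\[
\delta_1=3^{m-1}-1-\frac{3^{\lfloor (m-1)/2\rfloor}-1}{2},\qquad
\delta_2=3^{m-1}-1-\frac{3^{\lfloor (m+1)/2\rfloor}-1}{2}.
\]

The main result of Li, Ding, Xiong and Ge \cite{LDXG}, stated as four theorems
in their Section~IV, gives the parameters and weight distributions of
$\C_{\delta_1}$, $\tC_{\delta_1}$, $\C_{\delta_2}$ and $\tC_{\delta_2}$. They
first show, by excluding digit patterns, that $\delta_1$ and $\delta_2$ are the
two largest coset leaders modulo $n$. For $\delta_1$ they use the quadratic
Gauss sum of $\gf(3^m)$. For $\delta_2$ and odd $m$ they bound the ranks of a
family of quadratic forms by means of a linearized polynomial and compute four
power moments, one of them cubic. For $\delta_2$ and even $m$ they rely on a
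value distribution of Luo, Tang and Wang \cite{LTW}.

Two later papers contain the result as a special case. Zhu, Sun and Kai
\cite{ZSK} extended it to length $(q^m-1)/2$ over $\gf(q)$ with $q$ odd, again
with exponential sums and quadratic forms. Ling, Mesnager, Qi and Tang
\cite{LMQT} also covered further designed distances. Following Li \cite{Li},
they used Schmidt's formulas for inner distributions in the association scheme
of symmetric bilinear forms \cite{Sch}.

Our aim is a simpler proof of all four theorems of \cite{LDXG}, including the
determination of the coset leaders. The idea is to apply the BCH bound to an
even-like codeword $u$ and to its translates $u+\one$ and $u-\one$ at the same
time, where $\one$ is the all-one word. This takes the place of the rank
computations. For odd $m$ one unwanted case survives, in which both translates
meet the bound. A product of roots shows that $-1$ would then be a square in
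$\gf(3^m)$, which it is not. After that, nothing remains to be counted for
$\delta_1$. For $\delta_2$ there are four unknowns, for either parity of $m$,
and they are fixed by the pairwise independence of the coordinates. Beyond the
description of a cyclic code by its zeroes, the only result we quote is that a
quadratic form in odd characteristic can be diagonalized.

Several ingredients have precedents. Restricting the weights and then solving
power moment identities \cite{Pless} is a classical method, used by Kasami
\cite{Kasami} for binary BCH codes. In \cite{LDXG} the BCH bound is applied to
$u$ alone, to discard one value of an exponential sum, and that step is the
starting point of our argument. Lemma~\ref{lem-digits} combines the usual
passage from the modulus $n$ to $3^m-1$ (see, e.g., \cite{WWLW}) with a
pigeonhole argument like that in \cite[Section 2.2]{Li}. The comparison of
extreme coefficients in Lemma~\ref{lem-bch} is analogous to the norm condition
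on linearized polynomials used by Sheekey \cite{She}.

\section{Preliminaries}

This section fixes notation and proves the form of the BCH bound that we need.

\subsection{Notation}

Put
\[
N=3^{m-1},\qquad h=\lfloor m/2\rfloor,\qquad
r=3^{m-1-h}=3^{\lfloor (m-1)/2\rfloor}\ge3 .
\]
Thus $N=r^2$ for odd $m$ and $N=3r^2$ for even $m$. With $r_1=r$ and $r_2=3r$,
we have
\[
n=\frac{3N-1}{2},\qquad \delta_i=N-\frac{r_i+1}{2}\quad(i=1,2).
\]
Let $\kappa=m$ for odd $m$ and $\kappa=m/2$ for even $m$.

Since $n\equiv1\pmod3$, the word $\one$ lies in $\C_\delta$ but not in
$\tC_\delta$. Hence there is a partition
\begin{equation}\label{eqn-partition}
\C_\delta=\bigcup_{u\in\tC_\delta}\{u,\ u+\one,\ u-\one\}.
\end{equation}
If a word $u$ has $n_c$ coordinates equal to $c$, for $c\in\{0,1,-1\}$, define
the integers
\[
X=N-w(u),\qquad Y=n_1-n_{-1}.
\]
We call $(X,|Y|)$ the \emph{profile} of $u$. As $w(u\pm\one)=n-n_{\mp1}$ and
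$n_{\mp1}=(w(u)\mp Y)/2$, we get
\begin{equation}\label{eqn-weights}
w(u)=N-X,\qquad w(u\pm\one)=N+\frac{X\pm Y-1}{2}.
\end{equation}
So the weight distributions of both $\tC_\delta$ and $\C_\delta$ are known once
the profiles in $\tC_\delta$ have been counted.

\subsection{Cyclotomic cosets and Mattson--Solomon polynomials}

The \emph{cyclotomic coset} of $s$ is $\{3^js\bmod n: j\ge0\}$, and its least
element is its \emph{coset leader}. Define
\[
E_\delta=\{\,t: 0<t<n \text{ and } (3^jt\bmod n)\le n-\delta
\text{ for all } j\ge0\,\}.
\]
For $0\le t<n$, we have $t\in E_\delta$ exactly when the coset of $-t$ misses
$\{0,1,\ldots,\delta-1\}$, that is, when $\beta^{-t}$ is not a root of the
generator polynomial of $\tC_\delta$. In particular,
\begin{equation}\label{eqn-dim}
\dim\tC_\delta=|E_\delta|,\qquad \dim\C_\delta=|E_\delta|+1.
\end{equation}
The Mattson--Solomon polynomial \cite{MaSo} of $u$ is
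$f_u(y)=\sum_{t=0}^{n-1}u(\beta^{-t})y^t$. Summing geometric series gives
\[
f_u(\beta^j)=nu_j=u_j\qquad(0\le j<n).
\]
If $u\in\tC_\delta$, then only exponents $t\in E_\delta$ occur in $f_u$.
Therefore $f_u(0)=0$ and $\deg f_u\le n-\delta$.

\subsection{The BCH bound and a case of equality}

\begin{lemma}\label{lem-bch}
Let $0\ne u\in\tC_\delta$. Then $u$, $u+\one$ and $u-\one$ have weight at least
$\delta$. If both $u+\one$ and $u-\one$ have weight exactly $\delta$, then $m$
is even.
\end{lemma}

\begin{proof}
Let $c\in\gf(3)$. The zero coordinates of $u+c\one$ correspond to the roots of
$f_u+c$ in the group $\langle\beta\rangle$. This polynomial is nonconstant and
has degree at most $n-\delta$, so $w(u+c\one)\ge\delta$. If equality holds, then
\[
f_u(y)+c=\lambda\prod_{j=1}^{n-\delta}(y-y_j),\qquad
y_j\in\langle\beta\rangle,
\]
where $\lambda$ is the leading coefficient of $f_u$. Setting $y=0$ gives
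$c\in(-1)^{n-\delta}\lambda\langle\beta\rangle$. If this holds for both $c=1$
and $c=-1$, then $-1\in\langle\beta\rangle$. Thus $n=1+3+\cdots+3^{m-1}$ is
even, and so is $m$.
\end{proof}

\section{The BCH codes with designed distances $\delta_1$ and $\delta_2$}

We first find the sets $E_{\delta_i}$, then list the possible profiles, and
finally count them.

\subsection{The coset leaders and the dimensions}

Multiplication by $3$ modulo $3^m-1$ shifts the $m$ ternary digits of an
integer cyclically. For $0\le g\le h$, let
\[
D_g=\{\,3^a+3^b: 0\le a\le b<m,\ \min(b-a,\ m-b+a)=g\,\}.
\]
The set $D_g$ is a single orbit under these shifts, with largest element
$3^{m-1}+3^{m-1-g}$. It has $m/2$ elements if $g=m/2$, and $m$ elements
otherwise.

\begin{lemma}\label{lem-digits}
We have
\[
\{2t: t\in E_{\delta_1}\}=D_h,\qquad \{2t: t\in E_{\delta_2}\}=D_h\cup D_{h-1}.
\]
Consequently, $\dim\tC_{\delta_1}=\kappa$ and $\dim\tC_{\delta_2}=\kappa+m$.
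Moreover, $\delta_1$ and $\delta_2$ are the two largest coset leaders modulo
$n$, and their cosets have sizes $\kappa$ and $m$.
\end{lemma}

\begin{proof}
Let $i\in\{1,2\}$ and $k=h+1-i$. Take $0<t<n$ and put $e=2t$. Since
$2(3^jt\bmod n)=3^je\bmod(3^m-1)$, we have $t\in E_{\delta_i}$ if and only if
no cyclic shift of $e$ exceeds
\[
2(n-\delta_i)=N+r_i=3^{m-1}+3^{m-1-k}.
\]
Write the ternary expansion of $e$ as $3^{a_1}+\cdots+3^{a_\ell}$ with
$0\le a_1\le\cdots\le a_\ell<m$, where a digit $2$ contributes two equal terms.
As $e$ is even, so is $\ell$. The $\ell$ cyclic gaps
$a_2-a_1,\ldots,a_\ell-a_{\ell-1},\,m+a_1-a_\ell$ add up to $m$.

If $\ell\ge4$, some gap $g$ satisfies $g\le\lfloor m/4\rfloor\le h-1\le k$.
Shift the upper end of this gap to position $m-1$. The result is
$3^{m-1}+3^{m-1-g}$ plus further positive terms, so $t\notin E_{\delta_i}$.
If $\ell=2$, then $e\in D_g$ for some $g$, and $t\in E_{\delta_i}$ if and only
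if $g\ge k$. This proves the first claim, and (\ref{eqn-dim}) gives the
dimensions.

Finally, $s$ is a coset leader with $s\ge\delta_2$ exactly when $n-s$ is the
largest element of a coset contained in $E_{\delta_2}$. This means that
$2(n-s)$ equals $\max D_h=N+r_1$ or $\max D_{h-1}=N+r_2$. So $s$ is $\delta_1$
or $\delta_2$, with coset size $|D_h|=\kappa$ or $|D_{h-1}|=m$, respectively.
\end{proof}

\subsection{The possible profiles}

We use the fact that every quadratic form over a finite field of odd
characteristic becomes diagonal after an invertible linear change of variables
\cite[Theorem 6.21]{LN}.

\begin{lemma}\label{lem-power}
For $u\in\tC_{\delta_2}$, one of $|X|$ and $|Y|$ is zero, and the other belongs
to $\{r,3r,9r,\ldots\}$. If $m$ is even, then $|Y|\ne r$.
\end{lemma}

\begin{proof}
Define $Q(x)=f_u(x^2)$ on $\gf(3^m)$. Then $Q(0)=0$ and $Q(\pm\alpha^j)=u_j$
for $0\le j<n$, and these arguments run through the field exactly once. So $Q$
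takes its values in $\gf(3)$. By Lemma~\ref{lem-digits}, $Q$ is a linear
combination of products $x^{3^a}x^{3^b}$ of two $\gf(3)$-linear maps. Hence it
is a quadratic form over $\gf(3)$, and $Q=d_1x_1^2+\cdots+d_mx_m^2$ in suitable
coordinates.

Let $\omega=(-1+\sqrt{-3})/2$. Evaluating $\sum_x\omega^{Q(x)}$ from the two
descriptions of $Q$ gives
\[
1+2(n_0+n_1\omega+n_{-1}\omega^{-1})=\prod_{j=1}^m(1+2\omega^{d_j}).
\]
The left side is $1+2n-3w(u)+Y\sqrt{-3}=3X+Y\sqrt{-3}$. Each factor on the
right is $3$ or $\pm\sqrt{-3}$. Therefore
\[
3X+Y\sqrt{-3}=\pm(\sqrt{-3})^{s}\quad\text{for some integer } s\ge m.
\]
If $s$ is even, then $Y=0$ and $|X|=3^{(s-2)/2}\ge r$. If $s$ is odd, then
$X=0$ and $|Y|=3^{(s-1)/2}\ge r$, with equality only if $s=m$.
\end{proof}

\begin{proposition}\label{prop-profiles}
The profile of a nonzero word of $\tC_{\delta_1}$ or $\tC_{\delta_2}$ is one of
those allowed for that code in Table~\ref{tab-profiles}.
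\end{proposition}

\begin{proof}
Let $0\ne u\in\tC_{\delta_i}\subseteq\tC_{\delta_2}$. By (\ref{eqn-weights}),
Lemma~\ref{lem-bch} says that
\[
X\le\frac{r_i+1}{2}<r_i,\qquad X-|Y|\ge-r_i,
\]
and that the profile $(-r_i,0)$ requires $m$ to be even. By
Lemma~\ref{lem-power}, the two inequalities leave only $P_2,P_4$ for $i=1$ and
only $P_1,\ldots,P_5$ for $i=2$, and $P_4$ requires $m$ to be odd. The weights
in the table come from (\ref{eqn-weights}).
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\centering
\caption{The possible profiles of a nonzero even-like codeword $u$}
\label{tab-profiles}
\begin{tabular}{|c|c|c|c|c|}
\hline
Profile & $w(u)$ & Weights of $u\pm\one$ &
Allowed in $\tC_{\delta_1}$ & Allowed in $\tC_{\delta_2}$\\ \hline
$P_1=(r,0)$ & $N-r$ & $N+\frac{r-1}{2}$ (twice) & no & all $m$\\ \hline
$P_2=(-r,0)$ & $N+r$ & $N-\frac{r+1}{2}$ (twice) & $m$ even & all $m$\\ \hline
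$P_3=(-3r,0)$ & $N+3r$ & $N-\frac{3r+1}{2}$ (twice) & no & $m$ even\\ \hline
$P_4=(0,r)$ & $N$ & $N-\frac{r+1}{2}$ and $N+\frac{r-1}{2}$ &
$m$ odd & $m$ odd\\ \hline
$P_5=(0,3r)$ & $N$ & $N-\frac{3r+1}{2}$ and $N+\frac{3r-1}{2}$ &
no & all $m$\\ \hline
\end{tabular}
\end{table}

\subsection{The codes $\C_{\delta_1}$ and $\tC_{\delta_1}$}

\begin{theorem}[\cite{LDXG}]\label{thm-one}
Let $m\ge3$.
\begin{itemize}
\item[i)] For odd $m$, the codes $\tC_{\delta_1}$ and $\C_{\delta_1}$ have
parameters $[n,m,N]$ and $[n,m+1,\delta_1]$, and weight enumerators
\[
1+(3^m-1)z^N\quad\text{and}\quad
1+(3^m-1)\bigl(z^{\delta_1}+z^N+z^{N+(r-1)/2}\bigr)+2z^n.
\]
\item[ii)] For even $m$, they have parameters $[n,m/2,N+r]$ and
$[n,m/2+1,\delta_1]$, and weight enumerators
\[
1+(3^{m/2}-1)z^{N+r}\quad\text{and}\quad
1+(3^{m/2}-1)\bigl(2z^{\delta_1}+z^{N+r}\bigr)+2z^n.
\]
\end{itemize}
\end{theorem}

\begin{proof}
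By Lemma~\ref{lem-digits}, the code $\tC_{\delta_1}$ has $3^\kappa-1$ nonzero
words. By Proposition~\ref{prop-profiles}, they all have profile $P_4$ if $m$
is odd, and they all have profile $P_2$ if $m$ is even. Now read the weights
from Table~\ref{tab-profiles} and use (\ref{eqn-partition}), in which $u=0$
contributes $1+2z^n$.
\end{proof}

Since $N+r<n$, the code $\C_{\delta_1}$ has exactly four nonzero weights for
odd $m$ and three for even $m$. The single nonzero weight $d$ of
$\tC_{\delta_1}$ satisfies $\sum_{j=0}^{\kappa-1}\lceil d/3^j\rceil=n$, so this
code attains the Griesmer bound.

\subsection{The codes $\C_{\delta_2}$ and $\tC_{\delta_2}$}

Here four profiles are allowed for each $m$. The size of the code gives one
equation for their frequencies, and the next lemma gives three more.

\begin{lemma}\label{lem-means}
The averages of $X$, $X^2$ and $Y^2$ over $\tC_{\delta_2}$ are $1/3$, $N/3$ and
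$(3N-1)/3$, respectively.
\end{lemma}

\begin{proof}
The code $\tC_{\delta_2}$ has the nonzeroes $\beta^{-t}$ with
$t\in E_{\delta_2}$, so its dual has the zeroes $\beta^t$ with
$t\in E_{\delta_2}$. By Lemma~\ref{lem-digits}, $E_{\delta_2}$ contains the
consecutive integers $t=(3^h+1)/2$ and $t+1=(3^h+3)/2$. A dual codeword $v$
supported on two positions $j\ne l$ therefore satisfies
\[
v_j\beta^{jt}+v_l\beta^{lt}=0,\qquad
v_j\beta^{j(t+1)}+v_l\beta^{l(t+1)}=0.
\]
As $\beta^j\ne\beta^l$, this forces $v=0$. So $\tC_{\delta_2}$ projects onto
$\gf(3)^2$ at any two positions. In other words, the coordinates of a uniformly
random codeword $u$ are uniform and pairwise independent.

The weight $w(u)$ is thus a sum of $n$ pairwise independent variables with mean
$2/3$ and variance $2/9$. Hence $X$ has mean $N-2n/3=1/3$, and $X^2$ has mean
$2n/9+1/9=N/3$. Likewise, $Y$ is a sum of $n$ pairwise independent variables
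that are uniform on $\{0,1,-1\}$, so $Y^2$ has mean $2n/3$.
\end{proof}

\begin{theorem}[\cite{LDXG}]\label{thm-two}
Let $m\ge3$. The codes $\tC_{\delta_2}$ and $\C_{\delta_2}$ have parameters
\[
[\,n,\ m+\kappa,\ N-r\,]\quad\text{and}\quad[\,n,\ m+\kappa+1,\ \delta_2\,].
\]
The first five rows of Table~\ref{tab-weights} give the weight distribution of
$\tC_{\delta_2}$, and the whole table gives that of $\C_{\delta_2}$. (For $m=3$
the last two rows have the same weight, and their frequencies add.)
\end{theorem}

\begin{proof}
The dimensions come from Lemma~\ref{lem-digits} and (\ref{eqn-dim}). Put
$K=3^\kappa$ and $L=3^m-1$, so that $|\tC_{\delta_2}|=3NK$. Let $M_j$ be the
number of nonzero words of $\tC_{\delta_2}$ with profile $P_j$. The zero word
has $X=N$ and $Y=0$. Proposition~\ref{prop-profiles} and Lemma~\ref{lem-means}
therefore give
\begin{align*}
M_1+M_2+M_3+M_4+M_5&=3NK-1,\\
r(M_1-M_2-3M_3)&=N(K-1),\\
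r^2(M_1+M_2+9M_3)&=N^2(K-1),\\
r^2(M_4+9M_5)&=NKL.
\end{align*}

For odd $m$ we have $M_3=0$, $N=r^2$ and $K=3r^2=L+1$. The system becomes
\[
M_1-M_2=rL,\quad M_1+M_2=r^2L,\quad M_4+M_5=(2r^2+1)L,\quad M_4+9M_5=3r^2L,
\]
whence
\[
M_1=\frac{(r^2+r)L}{2},\quad M_2=\frac{(r^2-r)L}{2},\quad
M_4=\frac{(15r^2+9)L}{8},\quad M_5=\frac{(r^2-1)L}{8}.
\]

For even $m$ we have $M_4=0$, $N=3r^2$, $K=3r$ and $L=9r^2-1$. The last
equation gives $M_5=rL$, and the other three become
\begin{align*}
M_1+M_2+M_3&=(6r^2+2r+1)(3r-1),\\
M_1-M_2-3M_3&=3r(3r-1),\\
M_1+M_2+9M_3&=9r^2(3r-1),
\end{align*}
whence
\[
M_3=\frac{(r-1)L}{8},\quad M_1=\frac{3(3r+1)L}{8},\quad
M_2=\frac{3(3r-1)(3r^2+1)}{4}.
\]

By (\ref{eqn-partition}) and Table~\ref{tab-profiles}, each weight has the
frequency shown in the second column of Table~\ref{tab-weights}. Substituting
the $M_j$ gives the other two columns. Since $M_1$ and $M_5$ are positive, the
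minimum distances are $N-r$ and $N-(3r+1)/2=\delta_2$.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\centering
\caption{The weight distributions of $\tC_{\delta_2}$ (first five rows) and
$\C_{\delta_2}$ (all rows), where $N=3^{m-1}$,
$r=3^{\lfloor (m-1)/2\rfloor}$ and $L=3^m-1$}
\label{tab-weights}
\begin{tabular}{|c|c|c|c|}
\hline
Weight & Frequency & $m$ odd & $m$ even\\ \hline
$0$ & $1$ & $1$ & $1$\\ \hline
$N-r$ & $M_1$ & $(r^2+r)L/2$ & $3(3r+1)L/8$\\ \hline
$N$ & $M_4+M_5$ & $(2r^2+1)L$ & $rL$\\ \hline
$N+r$ & $M_2$ & $(r^2-r)L/2$ & $3(3r-1)(3r^2+1)/4$\\ \hline
$N+3r$ & $M_3$ & $0$ & $(r-1)L/8$\\ \hline\hline
$N-\frac{3r+1}{2}$ & $2M_3+M_5$ & $(r^2-1)L/8$ & $(5r-1)L/4$\\ \hline
$N-\frac{r+1}{2}$ & $2M_2+M_4$ & $(23r^2-8r+9)L/8$ &
$3(3r-1)(3r^2+1)/2$\\ \hline
$N+\frac{r-1}{2}$ & $2M_1+M_4$ & $(23r^2+8r+9)L/8$ & $3(3r+1)L/4$\\ \hline
$N+\frac{3r-1}{2}$ & $M_5$ & $(r^2-1)L/8$ & $rL$\\ \hline
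$n$ & $2$ & $2$ & $2$\\ \hline
\end{tabular}
\end{table}

Written out in powers of $3$, Theorem~\ref{thm-one} gives Tables I and II of
\cite{LDXG}, and Theorem~\ref{thm-two} gives Tables III--VI of that paper.

\begin{example}
For $m=4$ we get $(M_1,\ldots,M_5)=(300,168,20,0,240)$. So $\C_{\delta_2}$ is a
$[40,7,22]$ code with weight enumerator
\[
1+280z^{22}+300z^{24}+336z^{25}+240z^{27}+600z^{28}+168z^{30}+240z^{31}
+20z^{36}+2z^{40}.
\]
\end{example}

\begin{example}
For $m=5$ we get $(M_1,\ldots,M_5)=(10890,8712,0,37026,2420)$. So
$\C_{\delta_2}$ is a $[121,11,67]$ code with weight enumerator
\[
1+2420z^{67}+10890z^{72}+54450z^{76}+39446z^{81}+58806z^{85}+8712z^{90}
+2420z^{94}+2z^{121}.
\]
\end{example}

Both enumerators agree with the examples in \cite{LDXG}.

\section{An open problem and concluding remarks}

Theorems~\ref{thm-one} and \ref{thm-two} are due to Li, Ding, Xiong and Ge. The
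contribution of this paper is their proof, which is simpler than the earlier
ones in the following respects.
\begin{itemize}
\item One count of ternary digits (Lemma~\ref{lem-digits}) yields the coset
leaders, the dimensions and the link with quadratic forms.
\item The radical of a quadratic form is never examined. All the upper bounds on
$|X|$ and $|Y|$ come from the number and the product of the roots of $f_u+c$
(Lemma~\ref{lem-bch}).
\item The counting uses only the pairwise independence of the coordinates
(Lemma~\ref{lem-means}). One linear system serves for both parities of $m$. It
replaces the cubic moment of \cite{LDXG} and the value distribution of
\cite{LTW}, or alternatively the inner distributions of \cite{Sch}.
\end{itemize}

We have not treated the wider families of \cite{ZSK,LMQT}. For smaller designed
distances the BCH bound leaves more than four profiles, and
Lemma~\ref{lem-means} no longer supplies enough equations.

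\begin{problem}
Is there a comparably short derivation of the weight distributions found in
\cite{LMQT} for the $i$-th largest coset leader, where
$3\le i\le\lceil m/4\rceil$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Kasami}
T. Kasami, ``Weight distributions of Bose--Chaudhuri--Hocquenghem codes,'' in
\emph{Combinatorial Mathematics and Its Applications}, R. C. Bose and
T. A. Dowling, Eds. Chapel Hill, NC: Univ. North Carolina Press, 1969.

\bibitem{Li}
S. Li, ``The minimum distance of some narrow-sense primitive BCH codes,''
\emph{SIAM J. Discrete Math.}, vol. 31, 2017; arXiv:1711.01074.

\bibitem{LDXG}
S. Li, C. Ding, M. Xiong, and G. Ge, ``Narrow-sense BCH codes over $\gf(q)$
with length $n=\frac{q^m-1}{q-1}$,'' \emph{IEEE Trans. Inf. Theory}, vol. 63,
2017; arXiv:1603.07009.

\bibitem{LN}
R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed. Cambridge, U.K.:
Cambridge Univ. Press, 1997.

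\bibitem{LMQT}
X. Ling, S. Mesnager, Y. Qi, and C. Tang, ``A class of narrow-sense BCH codes
over $\mathbb{F}_q$ of length $\frac{q^m-1}{2}$,'' \emph{Des. Codes Cryptogr.},
vol. 88, 2020; arXiv:1903.06779.

\bibitem{LTW}
J. Luo, Y. Tang, and H. Wang, ``Cyclic codes and sequences: The generalized
Kasami case,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.

\bibitem{MaSo}
H. F. Mattson and G. Solomon, ``A new treatment of Bose--Chaudhuri codes,''
\emph{J. Soc. Indust. Appl. Math.}, vol. 9, 1961.

\bibitem{Pless}
V. Pless, ``Power moment identities on weight distributions in error correcting
codes,'' \emph{Inform. Control}, vol. 6, 1963.

\bibitem{Sch}
K.-U. Schmidt, ``Symmetric bilinear forms over finite fields with applications
to coding theory,'' \emph{J. Algebraic Combin.}, vol. 42, 2015;
arXiv:1410.7184.

\bibitem{She}
J. Sheekey, ``A new family of linear maximum rank distance codes,''
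\emph{Adv. Math. Commun.}, vol. 10, 2016.

\bibitem{WWLW}
X. Wang, J. Wang, C. Li, and Y. Wu, ``Two classes of narrow-sense BCH codes and
their duals,'' arXiv:2210.08463, 2022.

\bibitem{ZSK}
S. Zhu, Z. Sun, and X. Kai, ``A class of narrow-sense BCH codes,''
\emph{IEEE Trans. Inf. Theory}, vol. 65, 2019; arXiv:1902.04372.

\end{thebibliography}

\end{document}
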